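\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\alg}{\mathsf{Alg}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{Byzantine Secretaries Lose a Factor of $\ln\ln n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Byzantine secretary problem, green items arrive at independent uniformly random times and red items arrive at times chosen by an adversary. An algorithm that cannot see the colors competes with the best feasible set of green items, leaving out the most valuable one. Without red items, every matroid constraint admits a constant competitive ratio. With red items, it has been open whether a constant is possible even for partition matroids, for which Bradac, Gupta, Singla and Zuzic gave a ratio of $O((\log\log n)^2)$ on $n$ items.

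We show that no constant is possible, and we determine the optimal ratio for partition matroids together with its leading constant: it is $(1+o(1))\ln\ln n$. The lower bound applies to all randomized algorithms, and it persists when only $n^{\beta}$ items are red, for any fixed $\beta>0$. Both bounds come from a stopping problem with $K$ possible values in which just one item arrives at a random time. There, a fixed pricing curve can guarantee to match that item with probability only $1/K$. A multiplicative-weights rule that resembles the best-only pricing curves of Mahdian, Mao, Sun, Wang and Wang succeeds with probability $(1-o(1))/\ln K$, and no algorithm does asymptotically better.
\end{abstract}

\section{Introduction}

Much of the theory of online selection rests on the assumption that the input arrives in random order. In the \emph{secretary problem}, this assumption lets a decision maker pick the best of $n$ items with probability $1/e$ \cite{Dyn63}. In the \emph{matroid secretary problem} \cite{BIKK18}, the decision maker picks an independent set of a matroid, and it is now known that a $1/e$ fraction of the optimum can be collected here as well \cite{ABHHMS26}. These guarantees are fragile. One very large item placed at the start of the sequence makes the classical rule reject everything.

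The \emph{Byzantine secretary} model of Bradac, Gupta, Singla and Zuzic \cite{BGSZ20} asks how much survives when only part of the input is random. Each item is secretly green or red. Green items arrive at random times, while an adversary schedules the red ones. No algorithm can compete with the most valuable green item, so the benchmark is the best feasible set among the other green items. For a single choice, the competitive ratio $O(\log^* n)$ is achievable \cite{AGMS22}. For partition matroids, where one item may be chosen from each of many groups, \cite{BGSZ20} gives $O((\log\log n)^2)$. Its authors name improving their bounds as a direction for further work. To our knowledge, no super-constant lower bound against this benchmark has been published for any matroid.

Is the dependence on $n$ real, or does the matroid secretary theorem have a robust counterpart? Partition matroids are the first place to look. They are easy in the classical model, where one runs the $1/e$ rule in every group. In the Byzantine model, however, a group may contain a single green item, and the benchmark discards only one green item overall. Inside such a group, the algorithm has nothing to work with except one random arrival time and a rough range of values learned from the other groups.

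A situation of this kind appears in recent work of Mahdian, Mao, Sun, Wang and Wang \cite{MMSWW26} on the additive regret of the secretary problem with values in $[0,1]$. They analyze a descending price, or \emph{pricing curve}, by letting an adversary schedule every item except the largest. Returning to random order, they then improve on pricing curves by using the best value seen so far as a second threshold. We study a similar adversarial variant, and we use multiplicative weights to make the price safe against red items. This leads to the asymptotically exact answer.

\subsection{Our Contribution}

Let $\alpha^*(n)$ be the optimal competitive ratio of the Byzantine secretary problem on partition matroids with $n$ items. Section~\ref{sec:prelim} gives the formal model.

\begin{theorem}\label{thm:main}
As $n\to\infty$,
\[
\ln\ln n-O(\ln\ln\ln n)~\le~\alpha^*(n)~\le~\ln\ln n+O\big((\ln\ln n)^{3/4}\big).
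\]
\end{theorem}

Partition matroids are laminar, transversal and graphic (with parallel edges). Hence none of these classes admits a constant ratio, and neither do matroids in general. Our matching algorithm is for partition matroids only.

Both halves of the theorem go through the \emph{one-green problem}. Here each item belongs to one of $K$ ordered classes. One item, of unknown class $\theta$, arrives at a random time, and all others are adversarial. We win by picking any item of class at least $\theta$. In Section~\ref{sec:warmup}, we show that the best pricing curve wins with probability $1/K$. Its weakness is a flood of red items of class $\theta-1$, one of which is picked as soon as the price falls below $\theta$.

In Section~\ref{sec:upper}, we raise the winning probability to $(1-o(1))/\ln K$ and derive the upper bound of Theorem~\ref{thm:main}. The best-only rule of \cite{MMSWW26} is the natural remedy for a flood, since a value that has been passed over blocks its later copies. However, it is unsafe here, because a large red item that we reject blocks the green item too. Our \emph{soft best-only pricing curve} lets an earlier item raise the bar only in proportion to the probability with which we tried to pick it. If that item was above $\theta$, the attempt already counts toward winning. Otherwise, raising the bar was the right move.

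To implement this, we keep a weight on each class and normalize a class to $[0,1]$ by the fraction $y$ of the weight above it. We pick an item with probability roughly proportional to $\ln(1/y)$. The analysis bounds an additive regret: the weighted average of the classes earns about $2/\ln K$, and no class falls short of this by more than $1/\ln K$. As an illustration, suppose that any number of red items of class at most $K/2$ arrive at time $0$. Together they can at most halve the total weight, and the proof of Lemma~\ref{lem:potential} shows that they use up a probability of at most $(\ln 2)/\ln K$.

In Section~\ref{sec:lower}, we prove the lower bound. The red items creep up on the green one from below, at a rate that grows exponentially with time. The distribution is tuned so that an arrival which could be the green item is always about $\ln K$ times more likely to be red. We then place many independent copies side by side, with frequencies that make leaving out one green item negligible. All values are at most $n$ and the algorithm may know the distribution, so the difficulty does not come from an unknown scale.

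Finally, Appendix~\ref{sec:further} extends the algorithm to parts of arbitrary capacity. It also extends the lower bound to instances with few red items and to algorithms that are allowed extra picks.

\subsection{Further Related Works}

\paragraph{Robust Random-Order Models.}
Besides partition matroids, \cite{BGSZ20} treats single choices, large knapsacks and general matroids. Argue, Gupta, Molinaro and Singla \cite{AGMS22} treat packing programs with large capacities, and obtain the ratio $O((\log^* n)^2\log r)$ for matroids of rank $r$. Related models allow adversarial bursts \cite{KM20} or adversarial injections \cite{GKRS20}. We borrow the outer layer of our algorithm from \cite{BGSZ20}: pick a random item to guard against huge values, estimate the scale up to a polynomial factor, and search within each part. The impossibility result of \cite{BGSZ20} for the largest green item also uses increasing red items, but in a setting where the range of values is unrestricted.

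\paragraph{The Matroid Secretary Problem.}
The problem was posed by Babaioff, Immorlica, Kempe and Kleinberg \cite{BIKK18}. Constant ratios for all matroids were obtained in 2026 by Singla and by Abdi, Banihashem, Hajiaghayi and Mittal; see \cite{ABHM26} for a comparison. The optimal ratio $e$ followed in \cite{ABHHMS26}. Theorem~\ref{thm:main} shows that these results have no Byzantine analogue.

\paragraph{Pricing Curves and Search.}
Time-dependent prices are standard for the prophet secretary problem \cite{EHLM17}, also when little is known about the distributions \cite{FJWX26}. If no item is random, the one-green problem becomes a discrete form of online search \cite{EFKT01}, where selling an amount logarithmic in the offered price is a familiar device. Our weights follow the multiplicative weights method \cite{LW94} and its use in noisy binary search \cite{Hor63,KK07}. Both multiplicative weights and binary search are used for Byzantine problems in \cite{AGMS22}. Our hard distribution draws on an old idea from the game of googol, namely that samples below an unknown endpoint can be made uninformative by a suitable prior on that endpoint \cite{Sam81,Gne94}.

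\section{Preliminaries}\label{sec:prelim}

There are $n$ items, divided into parts. A set of items is \emph{feasible} if it contains at most one item from each part. An adversary gives each item $e$ a value $v(e)\ge0$ and a color, green or red. It also fixes the arrival times of the red items in $[0,1]$, and an order among simultaneous arrivals. After that, each green item draws its arrival time independently from $U[0,1]$.

The algorithm knows $n$. When an item arrives, the algorithm sees its time, value and part, but not its color, and must irrevocably pick or skip it. The picked set has to be feasible, and $\alg$ denotes its total value. Our algorithm does not need to know the parts in advance, and our lower bound holds even if they are known.

Let $g_1,g_2,\ldots$ be the green items in non-increasing order of value. The benchmark $V^*$ is the largest value of a feasible subset of $\{g_2,g_3,\ldots\}$. An algorithm is \emph{$\alpha$-competitive} if $\E[\alg]\ge V^*/\alpha$ on every instance, and $\alpha^*(n)$ is the infimum of such $\alpha$ for instances with $n$ items. We write $[K]=\{1,\ldots,K\}$.

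\begin{definition}\label{def:onegreen}
In the \emph{one-green problem} with $K$ classes, every item has a class in $\{0,1,\ldots,K\}$. One green item, of class $\theta\in[K]$, arrives at a time drawn from $U[0,1]$. Finitely many red items have arbitrary classes and arrival times, fixed before that draw. The algorithm knows $K$, sees the time and class of each arrival, and picks at most one item. It \emph{wins} if it picks an item of class at least $\theta$.
\end{definition}

We use one earlier result as a black box.

\begin{proposition}[{\cite[Theorem 1.5(i)]{AGMS22}}]\label{prop:single}
There is a constant $c_0>0$ and an algorithm that picks at most one item and, on every Byzantine instance with $n$ items, obtains expected value at least $c_0\,v(g_2)/\log^* n$.
\end{proposition}

\section{Warm-up: The Winning Probability of Pricing Curves}\label{sec:warmup}

A \emph{pricing curve} for the one-green problem is a measurable function $f\colon[0,1]\to[K]$, chosen (possibly at random) before any item arrives. It picks the first item whose class is at least the value of $f$ at its arrival time. The two theorems of this section are the counterparts of Theorems 3.1 and 3.2 of \cite{MMSWW26} for our objective.

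\begin{theorem}
The pricing curve $f(t)=\max\{1,\lceil K(1-t)\rceil\}$ wins with probability at least $1/K$.
\end{theorem}

\begin{proof}
The price equals $\theta$ on an interval of length $1/K$, and is larger before that interval. If the green item arrives in this interval, some item is picked no later than its arrival, and hence at a price of at least $\theta$.
\end{proof}

Neither another shape nor randomization improves on this.

\begin{theorem}
No pricing curve guarantees a winning probability larger than $1/K$.
\end{theorem}

\begin{proof}
For $\theta\in[K]$, let the adversary place $N$ red items of class $\theta-1$ at independent uniform times. Only the green item wins. Fix $f$, and let $F(t)$ be the measure of $\{s<t: f(s)<\theta\}$. The winning probability is
\[
\int_0^1 \one[f(t)\le\theta]\,(1-F(t))^N\dd t .
\]
As $N\to\infty$, it tends to the measure of $\{t: f(t)\le\theta,\ F(t)=0\}$. The set $\{t:F(t)=0\}$ is an interval $[0,t_0]$, in which $f<\theta$ only on a null set. So the limit is at most the measure of $\{t:f(t)=\theta\}$. By dominated convergence, this bound also holds in expectation over a random $f$. These measures sum to $1$ over $\theta\in[K]$, so one of their expectations is at most $1/K$.
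\end{proof}

\section{Main Result: The Ratio of Soft Best-Only Pricing Curves}\label{sec:upper}

We now let the price react to earlier arrivals. Assume $K\ge3$, and set
\[
L=\ln K,\qquad \eps=L^{-1/2},\qquad \delta=\eps+\eps\ln\frac1\eps,\qquad
\varphi(y)=\max\Big\{0,\ \ln\frac{1}{y+\eps}\Big\}.
\]
Note that $\eps<1$, $\delta<1$ and $L\eps=1/\eps$. The function $\varphi$ is non-increasing and Lipschitz on $[0,1]$, and
\begin{equation}\label{eq:phi}
0\le\varphi\le\ln\frac1\eps,\qquad \int_0^1\varphi(y)\dd y=\int_\eps^1\ln\frac1u\dd u=1-\delta .
\end{equation}

The state of the algorithm consists of a \emph{budget} $b$ and a \emph{score} $S_x$ for each class $x\in[K]$. The budget will be the probability that nothing has been picked yet. The score $S_x$ will be the winning probability secured so far in case $\theta=x$. At time $t$, the state determines
\begin{equation}\label{eq:state}
w_x=e^{-L^2S_x},\quad W=\sum_{x\in[K]}w_x,\quad y_x=\frac1W\sum_{z>x}w_z,\quad
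\rho=\sqrt{b(1-t)},\quad q_x=\frac{\varphi(y_x)}{L\rho}.
\end{equation}
Algorithm~\ref{alg:soft} picks an arriving item of class $x$ with probability $q_x$. It halts once $\rho\le\eps$.

\begin{algorithm}[tbh]
\caption{Soft Best-Only Pricing Curve}\label{alg:soft}
Set $b\gets1$ and $S_x\gets0$ for all $x\in[K]$\\
\While{$\rho>\eps$}{
  Let time advance, with $\frac{\mathrm d}{\mathrm dt}S_x=b\,q_x$ for all $x\in[K]$\\
  \If{an item of class $z\ge1$ arrives at the current time $t$}{
    $q\gets q_z$\\
    With probability $q$, pick the item and \textbf{exit}\\
    $S_x\gets S_x+(1-t)\,b\,q$ for all $x\le z$\\
    $b\gets(1-q)\,b$
  }
}
\end{algorithm}

The algorithm is well defined. While $\rho>\eps$, we have
\begin{equation}\label{eq:qsmall}
q_x~\le~\frac{\ln(1/\eps)}{L\eps}~=~\eps\ln\frac1\eps~\le~\delta~<~1 .
\end{equation}
In this range $bq_x$ is continuous in $t$ and Lipschitz in the scores, so the differential equation has a unique solution between arrivals. Simultaneous arrivals are handled one at a time, and the halting condition is checked before each.

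Since $q_x$ is non-decreasing in $x$, the rule amounts to posting a random price. Between arrivals, higher classes gain score faster, so weight moves down and the price falls, as with a pricing curve. An arrival of class $z$ removes weight from the classes up to $z$, which discourages picking later items that do not beat it. This resembles a soft form of the best-only rule.

\subsection{Regret Analysis}

\begin{theorem}\label{thm:onegreen}
In the one-green problem, Algorithm~\ref{alg:soft} wins with probability at least
\[
\frac1L\Big(1-\frac{4+\ln L}{\sqrt L}\Big),\qquad\text{where } L=\ln K .
\]
\end{theorem}

Fix an instance. Its \emph{red run} is the evolution of the state when the green item is deleted and every coin says to skip. The red run is deterministic. It halts before time $1$, because $\rho\le\sqrt{1-t}$. We first justify the interpretation of the scores.

\begin{lemma}\label{lem:score}
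The winning probability is at least the final value of $S_\theta$ in the red run.
\end{lemma}

\begin{proof}
Let $T$ be the halting time of the red run. Index by $i$ the red items of class at least $\theta$ that it processes. Let $t_i$ be the arrival time of item $i$, and let $m_i$ be the value of $bq$ when it is processed.

Condition on the green item arriving at a time $t$ at which no red item arrives. As long as nothing is picked, the state before time $t$ follows the red run. By induction over the arrivals, $b$ is the probability that nothing has been picked. So each item $i$ with $t_i<t$ is picked with probability $m_i$. If $t<T$, the green item is picked with probability $b(t)q_\theta(t)$. These events are disjoint, and each of them is a win. Averaging over $t$, we win with probability at least
\[
\sum_i(1-t_i)\,m_i+\int_0^T b(t)\,q_\theta(t)\dd t .
\]
This is exactly the total increase of $S_\theta$ in the red run.
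\end{proof}

The next lemma says that spending either time or budget is paid for by a decrease of the total weight.

\begin{lemma}\label{lem:potential}
The potential $\Phi=\ln W-2(1-\delta)L\rho$ never increases during the red run.
\end{lemma}

\begin{proof}
We consider the two ways in which the state changes.

\medskip\noindent\textit{Case 1: time advances without an arrival.}
The intervals $[y_x,\,y_x+w_x/W]$, for $x\in[K]$, tile $[0,1]$. Since $\varphi$ is non-increasing, \eqref{eq:phi} gives
\[
\sum_x\frac{w_x}{W}\,\varphi(y_x)~\ge~\int_0^1\varphi(y)\dd y~=~1-\delta .
\]
Therefore,
\[
\frac{\mathrm d}{\mathrm dt}\ln W=-L^2\sum_x\frac{w_x}{W}\,b\,q_x~\le~-(1-\delta)\frac{Lb}{\rho}.
\]
Since $\frac{\mathrm d}{\mathrm dt}\rho=-\frac{b}{2\rho}$, we get $\frac{\mathrm d}{\mathrm dt}\Phi\le0$.

\medskip\noindent\textit{Case 2: an item of class $z\ge1$ arrives.}
Let $y=y_z$, $\mu=\varphi(y)$ and $q=\mu/(L\rho)$, all evaluated before the update, and mark updated quantities with a prime. If $\mu=0$, nothing changes. Otherwise $y=e^{-\mu}-\eps$.

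The weight of each class $x\le z$ is multiplied by
\[
e^{-L^2(1-t)bq}=e^{-L\rho\mu}\le e^{-\mu/\eps},
\]
where we use $(1-t)b=\rho^2$ and $L\rho>L\eps=1/\eps$. These classes hold a fraction $1-y$ of the weight, and
\[
1-y=1-e^{-\mu}+\eps~\le~\mu+\eps~\le~\eps\,e^{\mu/\eps}.
\]
Hence
\[
\frac{W'}{W}~\le~y+(1-y)e^{-\mu/\eps}~\le~y+\eps~=~e^{-\mu},
\]
so $\ln W$ falls by at least $\mu$. On the other hand, $\rho'=\rho\sqrt{1-q}$. Using $\sqrt{1-q}\ge1-q$ and then \eqref{eq:qsmall},
\[
2L(\rho-\rho')=\frac{2L\rho q}{1+\sqrt{1-q}}~\le~\frac{\mu}{1-q/2}~\le~\frac{\mu}{1-\delta}.
\]
So the second term of $\Phi$ rises by at most $\mu$, and $\Phi'\le\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onegreen}]
Initially $\ln W=L$ and $\rho=1$. When the red run halts, $\rho\le\eps$. At that point, Lemma~\ref{lem:potential} gives
\[
-L^2S_\theta=\ln w_\theta~\le~\ln W~\le~L-2(1-\delta)(1-\eps)L .
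\]
Thus $S_\theta\ge(1-2\delta-2\eps)/L$. We have $2\delta+2\eps=(4+\ln L)/\sqrt L$, so Lemma~\ref{lem:score} completes the proof.
\end{proof}

\subsection{From One Green Item to Partition Matroids}

To use Algorithm~\ref{alg:soft} in every part, we need a range of values. To keep the leading constant, we must find this range using a vanishing fraction of the time. This is possible when the benchmark is spread over many items. When it is not, a single item is worth enough, and Proposition~\ref{prop:single} applies.

Throughout this subsection $n$ is sufficiently large, and
\[
\ell=\ln\ln n,\qquad \gamma=\ell^{-1/4},\qquad K=\Big\lceil 1+\frac{5\ln n}{\ln(1+\gamma)}\Big\rceil .
\]
In particular, $\ln K=\ell+O(\ln\ell)$.

\begin{algorithm}[tbh]
\caption{Algorithm for Partition Matroids}\label{alg:partition}
Choose branch A with probability $\gamma$, branch B with probability $\gamma$, and branch C otherwise\\
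\textbf{A:} Pick the $i$-th arriving item, for a uniformly random $i\in[n]$\\
\textbf{B:} Run the algorithm of Proposition~\ref{prop:single} on all items\\
\textbf{C:} Skip all items in $[0,\gamma]$, and let $M$ be their largest value (stop if none is positive)\\
\quad Give a later item $e$ the largest class $x\in[K]$ with $v(e)\ge Mn^{-3}(1+\gamma)^{x-1}$, or class $0$ if none exists\\
\quad Run a separate copy of Algorithm~\ref{alg:soft} on each part, with $[\gamma,1]$ rescaled to $[0,1]$
\end{algorithm}

All copies in branch C evolve identically until their first arrival, so the parts need not be known in advance.

\begin{theorem}\label{thm:upper}
Algorithm~\ref{alg:partition} satisfies $\E[\alg]\ge(1-O(\gamma))\,V^*/\ell$ on every instance. Hence $\alpha^*(n)\le\ln\ln n+O((\ln\ln n)^{3/4})$.
\end{theorem}

\begin{proof}
Every branch picks a feasible set. We may assume $V^*>0$.

\medskip\noindent\textit{Case 1: some item has value at least $nV^*$.}
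Branch A picks it with probability $1/n$, so $\E[\alg]\ge\gamma V^*\ge V^*/\ell$.

\medskip\noindent\textit{Case 2: $v(g_2)\ge\gamma^2V^*$.}
Branch B gives $\E[\alg]\ge c_0\gamma^3V^*/\log^* n$. This is at least $V^*/\ell$, since $\gamma^3=\ell^{-3/4}$ and $\log^* n=o(\ell^{1/4})$.

\medskip\noindent\textit{Case 3: neither of the above holds.}
Condition on branch C. Fix a set attaining $V^*$, and call a member of it \emph{relevant} if its value is at least $V^*/n^2$. The relevant items lie in distinct parts and have total value at least $(1-1/n)V^*$. Each is worth less than $\gamma^2V^*$, so there are at least $1+1/(2\gamma^2)$ of them.

Fix a relevant item $g$. Let $\mathcal E$ be the event that $g$ arrives after time $\gamma$ and some other relevant item arrives in $[0,\gamma]$. Then
\[
\Pr[\mathcal E]~\ge~(1-\gamma)\big(1-e^{-1/(2\gamma)}\big)~\ge~1-3\gamma .
\]
On $\mathcal E$ we have $V^*/n^2\le M<nV^*$, and therefore
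\[
Mn^{-3}~\le~v(g)~\le~Mn^2~\le~Mn^{-3}(1+\gamma)^{K-1}.
\]
So $g$ has a class $\theta\in[K]$, and every item of class at least $\theta$ is worth at least $v(g)/(1+\gamma)$.

Now condition on $\mathcal E$ and on the arrival times of all items other than $g$. This fixes $M$ and all classes, and leaves the arrival time of $g$ uniform on $(\gamma,1]$. The copy of Algorithm~\ref{alg:soft} in the part of $g$ thus faces a one-green problem, in which all other items of that part count as red. By Theorem~\ref{thm:onegreen} and $\ln K=\ell+O(\ln\ell)$, it wins with probability at least $(1-O(\gamma))/\ell$.

Hence the expected value picked in the part of $g$ is at least $(1-O(\gamma))\,v(g)/\ell$. Summing over the relevant items, and multiplying by the probability $1-2\gamma$ of branch C, proves the theorem.
\end{proof}

\section{Ratio Lower Bound for General Algorithms}\label{sec:lower}

We now show that no algorithm improves on the leading term. Together with Theorem~\ref{thm:upper}, the next statement proves Theorem~\ref{thm:main}.

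\begin{theorem}\label{thm:lower}
Every algorithm for the Byzantine secretary problem on partition matroids has competitive ratio at least $\ln\ln n-3\ln\ln\ln n-O(1)$.
\end{theorem}

Following Yao's principle \cite{Yao77}, we give a distribution over instances on which every algorithm does poorly. We begin with a single part.

\begin{example}\label{ex:one}
Let $K$ be sufficiently large, and set
\[
L=\ln K,\qquad R=L-2\ln L,\qquad a=\frac LK,\qquad h(t)=a\,(e^{Rt}-1).
\]
Draw independent clocks $\tau_1,\ldots,\tau_K$ with $\Pr[\tau_x>t]=e^{-h(t)}$ for $t\ge0$. For $\theta\in[K]$, the random instance $\I_\theta$ of the one-green problem consists of
\begin{itemize}
\item the green item, of class $\theta$, and
\item one red item of class $x$ at time $\tau_x$, for each $x\in[\theta-1]$ with $\tau_x<1$.
\end{itemize}
We weight these instances by the geometric distribution $\pi(\theta)=(1-e^{-a})\,e^{-a(\theta-1)}$ on the positive integers. It satisfies $\sum_{\theta\in[K]}\pi(\theta)=1-e^{-aK}=1-1/K$.
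\end{example}

Suppose that the green item has not arrived by time $t$. Ignoring the cutoff at $K$, the distance from the largest class seen so far to $\theta$ is then geometric, with mean about $e^{-Rt}/a$. The next red item to set a record has the same distribution, and such items arrive at a rate of about $R$. The following lemma makes this precise. We state it for algorithms with $c$ picks, for use in Appendix~\ref{sec:further}.

\begin{lemma}\label{lem:hide}
Consider any online algorithm that picks at most $c$ items, and let $P_\theta$ be the probability that it picks the green item in $\I_\theta$. Then
\[
\sum_{\theta\in[K]}\pi(\theta)\,P_\theta~\le~\frac{c}{R-1/2}.
\]
\end{lemma}

\begin{proof}
By fixing its random seed, we may assume that the algorithm is deterministic. For $x\in[K]$ and $t\in[0,1)$, let $H_x(t)$ be the sequence of arrivals formed by the classes $z<x$ with $\tau_z<t$, each at its time $\tau_z$. Let $A(x,t)$ be the probability, over $\tau_1,\ldots,\tau_{x-1}$, that the algorithm picks an item of class $x$ arriving at time $t$ after the history $H_x(t)$. In $\I_x$, a green item arriving at time $t$ is preceded by exactly this history, so
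\begin{equation}\label{eq:green}
P_x=\int_0^1A(x,t)\dd t .
\end{equation}

We compare this with an auxiliary experiment that has no green item. Draw $\Theta$ from $\pi$, independently of the clocks. For each $x\in[K]$ with $x<\Theta$ and $\tau_x<1$, show the algorithm an item of class $x$ at time $\tau_x$. Let $Q_x$ be the probability that an item of class $x$ is picked. Since the algorithm picks at most $c$ items on any input,
\begin{equation}\label{eq:budget}
\sum_{x\in[K]}Q_x\le c .
\end{equation}

Fix $x\in[K]$ and $j\ge1$, and condition on $\Theta=x+j$ and $\tau_x=t<1$. At most $j-1$ classes above $x$ take part in the experiment. With probability at least $e^{-(j-1)h(t)}$, none of them has arrived by time $t$. This event is independent of $H_x(t)$, and when it occurs, the history before time $t$ is exactly $H_x(t)$. The density of $\tau_x$ is $h'(t)e^{-h(t)}$, and $\pi(x+j)=\pi(x)e^{-aj}$. Hence
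\[
Q_x~\ge~\sum_{j\ge1}\pi(x+j)\int_0^1h'(t)\,e^{-jh(t)}A(x,t)\dd t
~=~\pi(x)\int_0^1\frac{h'(t)}{e^{a+h(t)}-1}\,A(x,t)\dd t .
\]
Put $u=a+h(t)=ae^{Rt}$. Then $h'(t)=Ru$ and $0<u\le ae^R=1/L$. We also have $\frac{u}{e^u-1}=\frac u2\coth\frac u2-\frac u2\ge1-\frac u2$. Therefore,
\[
\frac{h'(t)}{e^{a+h(t)}-1}=\frac{Ru}{e^u-1}~\ge~R\Big(1-\frac1{2L}\Big)~\ge~R-\frac12 .
\]
With \eqref{eq:green}, this gives $Q_x\ge(R-1/2)\,\pi(x)P_x$. Summing over $x$ and applying \eqref{eq:budget} proves the lemma.
\end{proof}

All red items of $\I_\theta$ have class below $\theta$, so only the green item wins. Lemma~\ref{lem:hide} with $c=1$ thus shows that Theorem~\ref{thm:onegreen} is tight: the optimal winning probability in the one-green problem is $(1+o(1))/\ln K$.

We next turn classes into values. Consecutive classes differ by a factor of $K$, which makes red items nearly worthless. Valuable green items are made correspondingly rare, so that class $\theta$ contributes to the expected optimum in proportion to $\pi(\theta)$.

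\begin{example}\label{ex:many}
Let $K$ be the largest integer with $K^{K+1}\le n$. Set $m=K^K$ and $Z=\sum_{\theta\in[K]}\pi(\theta)K^{-\theta}$. We create $m$ independent parts, each as follows.
\begin{itemize}
\item Draw $\theta\in[K]$ with probability $\pi(\theta)K^{-\theta}/Z$, and fill the part with a fresh copy of $\I_\theta$. An item of class $x$ has value $K^x$.
\item Add red items of value $0$ at time $1$ until the part has exactly $K$ items.
\end{itemize}
The remaining $n-mK$ items are green, have value $0$, and form one additional part. If items have names known to the algorithm, we permute the names uniformly at random within each part.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Run any algorithm on Example~\ref{ex:many}, and fix one of the $m$ parts. The other parts, the order in which the names of this part appear, and the coins of the algorithm are jointly independent of the class $\theta$, the clocks and the green arrival time of this part. Treating them as a random seed, we obtain an algorithm for Example~\ref{ex:one} that picks at most one item. The padding arrives last and has no value, so it plays no role.

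Given $\theta$, every red item of the part is worth at most $K^{\theta-1}$. The expected value picked from the part is thus at most $K^\theta(P_\theta+1/K)$. Averaging over $\theta$, applying Lemma~\ref{lem:hide} and summing over the parts, we get
\begin{equation}\label{eq:algbound}
\E[\alg]~\le~\frac mZ\sum_{\theta\in[K]}\pi(\theta)\Big(P_\theta+\frac1K\Big)~\le~\frac mZ\Big(\frac1{R-1/2}+\frac1K\Big).
\end{equation}

The green items of positive value form a feasible set, whose expected value is
\[
m\sum_{\theta\in[K]}\frac{\pi(\theta)K^{-\theta}}{Z}\,K^\theta=\frac mZ\Big(1-\frac1K\Big).
\]
The most valuable one is worth at most $K^K=m$. Since $Z\le1/K$, this is at most $\frac mZ\cdot\frac1K$. Hence
\begin{equation}\label{eq:optbound}
\E[V^*]~\ge~\frac mZ\Big(1-\frac2K\Big).
\end{equation}

The values and the red arrival times are drawn independently of the green arrival times, so each outcome is a legal instance. An $\alpha$-competitive algorithm therefore has $\E[\alg]\ge\E[V^*]/\alpha$. By \eqref{eq:algbound} and \eqref{eq:optbound}, for large $K$,
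\[
\alpha~\ge~\frac{1-2/K}{\frac1{R-1/2}+\frac1K}~=~R-\frac12-O\Big(\frac{L^2}{K}\Big)~\ge~L-2\ln L-1 .
\]
Finally, $K^{K+1}\le n<(K+1)^{K+2}$ implies $L\le\ln\ln n\le L+\ln L+o(1)$. So $\alpha\ge\ln\ln n-3\ln\ln\ln n-O(1)$.
\end{proof}

\appendix

\section{Further Results for Partition Matroids}\label{sec:further}

\subsection{Arbitrary Capacities}

Suppose that each part has a positive integer capacity, revealed no later than its first item. A set is now feasible if it respects all capacities, and $V^*$ is defined accordingly. Theorem~\ref{thm:lower} still applies, since unit capacities are a special case. The upper bound carries over with the same leading constant.

\begin{theorem}
For partition matroids with arbitrary capacities, there is an algorithm with competitive ratio $\ln\ln n+O((\ln\ln n)^{3/4})$.
\end{theorem}

\begin{proof}
Let $\ell=\ln\ln n$ and $\gamma=\ell^{-1/4}$. Split a part of capacity $k$ into $k$ buckets, and send each of its items to an independent uniformly random bucket. Any set with at most one item per bucket is feasible.

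With probability $1-\gamma$, we run Algorithm~\ref{alg:partition} with the buckets as parts. With probability $\gamma$, we run one copy of the algorithm of Proposition~\ref{prop:single} for each bucket. That copy sees all $n$ items, with the values outside its bucket replaced by $0$, and we ignore a pick outside its bucket. A copy can be started at the first item of its bucket, by replaying the earlier arrivals as zeros.

Fix a set $B$ attaining $V^*$, ordered by non-increasing value. Let $X_1$ be the total value of the members of $B$ that come first in their bucket, and $X_2$ that of the members that come second. The bucket assignment is independent of the arrival times, so we may condition on it and apply Theorem~\ref{thm:upper} and Proposition~\ref{prop:single}. This gives
\[
\E[\alg]~\ge~\frac{1-O(\gamma)}{\ell}\,\E[X_1]+\frac{c_0\gamma}{\log^* n}\,\E[X_2].
\]

Consider a member of $B$ that has $j$ predecessors from $B$ in its part, where the part has capacity $k$. If $j=0$, it is always first in its bucket. Otherwise $1\le j\le k-1$. It then fails to be first with probability at most $j/k$, and it is second with probability
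\[
\frac jk\Big(1-\frac1k\Big)^{j-1}\ge\frac{j}{ek}.
\]
Hence $\E[X_2]\ge(V^*-\E[X_1])/e$. For large $n$ we have $c_0\gamma/(e\log^* n)\ge1/\ell$, and so $\E[\alg]\ge(1-O(\gamma))V^*/\ell$.
\end{proof}

\subsection{Few Red Items and Extra Picks}

One might hope to recover a constant ratio by limiting the amount of corruption, or by letting the algorithm violate each constraint by a constant factor. The two together do not suffice.

\begin{theorem}
Fix $\beta\in(0,1]$. Suppose that at most $n^\beta$ items are red, and that the algorithm may pick $c$ items from each part while the benchmark picks one. Then the competitive ratio is at least $(\ln\ln n-O(\ln\ln\ln n))/c$.
\end{theorem}

\begin{proof}
In Example~\ref{ex:many}, let $K$ be the largest integer with $K^{K+1}\le n^\beta$. The additional part is entirely green, so at most $mK\le n^\beta$ items are red. Given $\theta$, the expected value picked from a part is at most $K^\theta(P_\theta+c/K)$. By Lemma~\ref{lem:hide}, the right-hand side of \eqref{eq:algbound} grows by a factor of $c$, while \eqref{eq:optbound} is unchanged. The ratio is therefore at least $(L-2\ln L-1)/c$. Since $\ln\ln n^\beta=\ln\ln n-\ln(1/\beta)$, the claim follows as in Theorem~\ref{thm:lower}.
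\end{proof}

\end{document}
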